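\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath}
\newcommand{\ee}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}
\title{On the extensivity of the X-Y model with arbitrary ferromagnetic couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proved that the mean potential energy of $N$ rotators with arbitrary ferromagnetic couplings never exceeds $(N-1)k_BT$, and that the constant is optimal. For $n$-component spins the optimal bound is $n(N-1)k_BT/2$. For unscaled couplings $r^{-\alpha}$ with $\alpha\le d$, the marginal case included, the internal energy per rotator is shown to tend to $k_BT$, and the first correction is computed with a rigorous error bound.
\end{abstract}

\maketitle

The X-Y model describes $N\ge2$ classical rotators, with angles $\theta_i$ and momenta $p_i$, through the Hamiltonian
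\begin{equation}
{\cal H}=\frac12\sum_{i}p_i^2+\sum_{i<j}J_{ij}\,[1-\cos(\theta_i-\theta_j)]\equiv K+V .
\end{equation}
The couplings are ferromagnetic, $J_{ij}=J_{ji}\ge0$ with $J_{ii}=0$, so the ground state has zero energy. Averages are canonical at temperature $T=1/\beta$, with $k_B=1$. The partition function factorizes as ${\cal Z}=(2\pi T)^{N/2}{\cal Z}_V$, where ${\cal Z}_V=\int d^N\theta\,\ee^{-\beta V}$, and the internal energy is $U=NT/2+\av V$. In the long range model the sites form a periodic cubic lattice with $N=L^d$, and
\begin{equation}
\label{power}
J_{ij}=\kappa\, r_{ij}^{-\alpha},
\end{equation}
where $\kappa>0$ and $r_{ij}$ is the minimal Euclidean distance.

The exponent $\alpha$ controls the total coupling felt by one rotator, $D=\sum_jJ_{ij}$. This is bounded for $\alpha>d$, of order $\kappa\ln N$ for $\alpha=d$, and of order $\kappa N^{1-\alpha/d}$ for $\alpha<d$. When $D$ diverges it is customary to divide the couplings by $D$, or equivalently to take $T$ proportional to $D$. The thermodynamics is then of mean field type, both for $\alpha=0$ \cite{AR95} and for $0<\alpha<d$ \cite{TA00,CGM00}. These solutions determine the energy up to $o(ND)$, which is not enough to decide what happens at fixed $\kappa$ and $T$.

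That question was raised by Toral \cite{To04}, who proposed that $U$ is extensive for every $\alpha$. His evidence was a saddle point calculation giving $U\simeq NT$ at $\alpha=0$, the exact solution of the nearest neighbor chain, and simulations at $\alpha=0.5$, $d=1$. The relation between the two scalings was discussed in Ref.~\cite{An04}. The closest rigorous result I know is the infrared bound \cite{FSS76,FILS78}. Summed over the nonzero modes it gives $\av V\le(N-1)T$, but it requires reflection positivity, a strong condition on both the lattice and the couplings. Low temperature expansions have been proved for the nearest neighbor model \cite{BFLLS80}. Order without reflection positivity has been obtained at low temperature in Refs.~\cite{GS22,DM26}, in the second in terms of the effective resistance of the graph.

In this paper I prove the following two statements.

\medskip\noindent{\bf (A)} {\it For all $N$, all $T>0$ and all couplings $J_{ij}\ge0$,}
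\begin{equation}
\label{A}
\av V\le (N-1)\,T,\qquad\text{\it so that}\qquad \tfrac12NT\le U\le\left(\tfrac32N-1\right)T .
\end{equation}
{\it More generally, for unit spins $\vec m_i$ with $n\ge1$ components and $V=\sum_{i<j}J_{ij}(1-\vec m_i\cdot\vec m_j)$,}
\begin{equation}
\label{An}
\av V\le\frac n2\,(N-1)\,T .
\end{equation}
{\it For no $n$ can the factor $n/2$ be replaced by a smaller constant.}

\medskip\noindent{\bf (B)} {\it Take the couplings (\ref{power}) with $0\le\alpha\le d$. There are constants $c,C>0$, depending only on $\alpha$ and $d$, such that}
\begin{equation}
\label{B}
\left|\,U-\left(N-\tfrac12\right)T-\frac{NT^2}{4D}\,\right|\le C\,\frac{NT^2(T+\kappa)}{D^2}
\end{equation}
{\it whenever $T^2\le c\,\kappa DN^{1-\alpha/d}$. In particular, $U/N\to T$ at every fixed $T$ and $\kappa$.}

\medskip
Statement (A) proves extensivity for every range, dimension and boundary condition, and also for disordered ferromagnetic couplings. It shows that the summed infrared bound holds, with the same constant, without any symmetry at all. Nothing is claimed about individual modes. Statement (B) identifies the limit and the rate of approach wherever the interaction is not summable.

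Let me first prove (A) for rotators. Write $w_{ij}=\beta J_{ij}$ and $G_{ij}=\av{\cos(\theta_i-\theta_j)}$. By continuity one may assume $J_{ij}>0$ for all $i\ne j$. Expanding in powers of the $w_{ij}$ shows that $\ee^{-\beta V}$ has non-negative Fourier coefficients and that $G_{ij}>0$. The key step is the inequality
\begin{equation}
\label{key}
\sum_jw_{ij}\,(G_{jo}-G_{ij}G_{io})\le n\,G_{io},
\end{equation}
valid for any two distinct sites $i$ and $o$, with $n=2$ for the moment.

By rotation invariance one can fix $\theta_i=0$. An integration by parts with respect to a common rotation of all the other angles gives the Ward identity \cite{AS80}
\begin{equation}
\label{ward}
\sum_jw_{ij}\av{\sin\theta_j\sin\theta_o}=\av{\cos\theta_o}=G_{io}.
\end{equation}
On the other hand, for $j\neq i$,
\begin{equation}
G_{jo}-G_{ij}G_{io}-2\av{\sin\theta_j\sin\theta_o}
=\av{\cos(\theta_j+\theta_o)}-\av{\cos\theta_j}\av{\cos\theta_o}\equiv X .
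\end{equation}
Thus (\ref{key}) follows if $X\le0$. This is an inequality of the classical Ginibre type \cite{Gi70,Du76,MMP78}, and its proof is short. Take two independent copies $\theta=a+b$ and $\theta'=a-b$, with $a_i=b_i=0$. The substitution maps the uniform measure of $(a,b)$ to that of $(\theta,\theta')$, and the joint weight becomes proportional to $\exp[2\sum_{k<l}w_{kl}\cos(a_k-a_l)\cos(b_k-b_l)]$. Since $\av{\sin\theta_j}=0$,
\begin{equation}
X=\tfrac12\av{(\ee^{\ii\theta_j}-\ee^{\ii\theta_j'})(\ee^{\ii\theta_o}-\ee^{\ii\theta_o'})}
=-2\av{\ee^{\ii(a_j+a_o)}\sin b_j\sin b_o}.
\end{equation}
After expanding the weight, each term of the last average is an integral over $a$ times an integral over $b$. The first is a Fourier coefficient of a product of cosines, so it is non-negative. In the second, write $\cos(b_k-b_l)=\cos b_k\cos b_l+\sin b_k\sin b_l$. It is then non-negative because $\int_0^{2\pi}\cos^pb\,\sin^qb\,db\ge0$ for all integers $p,q\ge0$. Hence $X\le0$.

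Now fix $o$ and put $g_i=G_{io}$. Divide (\ref{key}) by $g_i$ and sum over $i\ne o$. The site $i=o$ can be added on the left, where it contributes $\sum_jw_{oj}(g_j-G_{oj})=0$. Every pair then appears twice:
\begin{equation}
\sum_{i<j}w_{ij}\left(\frac{g_j}{g_i}+\frac{g_i}{g_j}-2G_{ij}\right)\le n\,(N-1).
\end{equation}
Since $g_j/g_i+g_i/g_j\ge2$, the left side is at least $2\beta\av V$. This proves (\ref{A}).

The same summation proves (\ref{An}) once (\ref{key}) is known for $G_{ij}=\av{\vec m_i\cdot\vec m_j}$, which is again positive by expansion in the couplings. Here I use the Lee--Yang theorem in the following form. For $n$-component unit spins with couplings $w_{kl}\ge0$ and complex fields $\vec h_k=(h_k^1,\vec h_k^\perp)$, which enter the weight through $\exp\sum_k\vec h_k\cdot\vec m_k$, the partition function does not vanish if
\begin{equation}
\label{LY}
{\rm Re}\,h_k^1>|{\rm Im}\,\vec h_k^\perp|\quad\text{for all }k.
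\end{equation}
This is classical for $n=1$ \cite{LY52} and $n=2$ \cite{LS81}, and for $n=3$ with $\vec h^\perp_k=0$ \cite{DN75}. It was recently proved for all $n$ \cite{Liu26,Sun26}.

Fix $\vec m_i$ along the first axis. The other spins then feel fields $w_{ij}$ along that axis. Multiply these fields by $t$, and call $Z(t)$ the partition function and $\mu(t)$ the mean of $m_o^1$. By (\ref{LY}), $\mu$ is analytic for ${\rm Re}\,t>0$. The identity (\ref{ward}) holds for each of the $n-1$ transverse components, while the longitudinal covariances add up to $\mu'(1)$. Therefore
\begin{equation}
\sum_jw_{ij}(G_{jo}-G_{ij}G_{io})=\mu'(1)+(n-1)\mu(1),\qquad \mu(1)=G_{io},
\end{equation}
and it remains to show $\mu'(1)\le\mu(1)$. For $n=1$ this also follows from the GHS inequality \cite{GHS70}.

I claim that ${\rm Re}\,\mu(t)\ge0$ for ${\rm Re}\,t>0$, a property of the kind established in Ref.~\cite{LS81}. The single spin average $z(h)=\int\ee^{hm^1}d\vec m$ is proportional to $h^{1-n/2}I_{n/2-1}(h)$, so it has a simple, purely imaginary zero $h_0$. Attach one extra spin to $o$ with coupling $\epsilon>0$, and give it the longitudinal field $h_0+\epsilon s$, where ${\rm Re}\,s>0$. Integrating out this spin produces the factor $\epsilon z'(h_0)(s+m_o^1)+O(\epsilon^2)$. The enlarged partition function has no zeros, by (\ref{LY}). Divided by $\epsilon z'(h_0)$, it tends to $Z(t)[s+\mu(t)]$ locally uniformly in $s$. By Hurwitz's theorem $s+\mu(t)\ne0$ for ${\rm Re}\,s>0$, which is the claim. Harnack's inequality for the non-negative harmonic function ${\rm Re}\,\mu$ on the half plane now gives $\mu'(1)\le\mu(1)$. This proves (\ref{An}).

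The constant is approached by the mean field model just above its transition. Take $w_{ij}=\gamma/N$ with $\gamma<n$, and let $\vec M=\sum_i\vec m_i$, so that $\beta V=\gamma(N^2-M^2)/2N$. Let $Y(\gamma)$ be the average of $\ee^{\gamma M^2/2N}$ over independent uniform spins. The Hubbard--Stratonovich transformation and the bound $z(h)\le\ee^{h^2/2n}$ give $1\le Y(\gamma)\le(1-\gamma/n)^{-n/2}$. As $\ln Y$ is convex, its derivative $\av{M^2}/2N$ is bounded in $N$ at each $\gamma<n$. Hence $\beta\av V=\gamma N/2-O(1)$. Letting $\gamma\to n$ completes the proof of (A).

I now return to rotators and prove (B). It will follow from an estimate for any strictly positive couplings whose symmetries act transitively on the sites. Let $\Delta_{ij}=D\delta_{ij}-J_{ij}$ be the Laplacian and $\lambda$ its smallest nonzero eigenvalue. Pairs $i<j$ will be denoted by $e$, and $v_e=v_i-v_j$ for any function $v$ of the sites. Let $R_e=(\delta_i-\delta_j)\cdot\Delta^{-1}(\delta_i-\delta_j)$ be the effective resistance, where $\delta_i$ is the indicator of site $i$. Put
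\begin{equation}
\rho_e=TR_e,\qquad\rho=\max_e\rho_e,\qquad x=\max_e\,(1-G_e),\qquad W=\sum_ew_e=\tfrac12\beta ND .
\end{equation}
The estimate is that there is an absolute constant $c_0>0$ such that $\rho^2D/\lambda\le c_0$ implies $x\le5\rho$ and
\begin{equation}
\label{gen}
\av V=\frac{(N-1)T}{2}+\frac{T^2}{8}\sum_eJ_eR_e^2+O(ND\rho^3).
\end{equation}
The proof has four steps. In them all constants, including those implied by $O(\cdot)$, are absolute, and $\|\cdot\|_p=\av{|\cdot|^p}^{1/p}$.

(i) {\it Higher moments of an angle are controlled by the second.} If $\theta\in(-\pi,\pi]$ represents $\theta_j-\theta_i$, then
\begin{equation}
\label{six}
\av{\theta^6}\le C\,(1-G_{ij})^3 .
\end{equation}
The argument adapts Newman's use of the Hadamard factorization \cite{Ne75}. Place the two spins at the angles $\mp\theta/2$. The probability density $p(\theta)$ is proportional to $\ee^{w_{ij}\cos\theta}$ times the partition function of the other spins in the fields
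\begin{equation}
h_k^1=(w_{jk}+w_{ik})\cos(\theta/2),\qquad h_k^\perp=(w_{jk}-w_{ik})\sin(\theta/2).
\end{equation}
For $\theta=\sigma+\ii\tau$ one has ${\rm Re}\cos(\theta/2)=\cos(\sigma/2)\cosh(\tau/2)$ and ${\rm Im}\sin(\theta/2)=\cos(\sigma/2)\sinh(\tau/2)$. So (\ref{LY}) holds, and $p(\theta)\neq0$, whenever $|\sigma|<\pi$.

The function $p$ is entire, even and $2\pi$-periodic, so $p(\theta)=P(\cos\theta)$ with $P$ entire. Placing the two spins at $0$ and $\theta$ instead shows that $P$ is of exponential type. Its zeros come from $\sigma=\pi$, so they are real numbers $-z_k\le-1$. The Hadamard factorization then gives $(\ln P)''(z)=-\sum_k(z+z_k)^{-2}\le0$ on $(-1,1]$. Also $p(\theta)\le p(0)$, because the Fourier coefficients of $p$ are non-negative.

Thus $\ln p$ is a concave function of $y=1-\cos\theta\in[0,2]$, with its maximum at $y=0$. Let $y_0\in(0,2]$ be the largest value of $y$ at which $p\ge p(0)/\ee$. By concavity,
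\begin{equation}
p(\theta)\ge p(0)/\ee\quad\text{for }y\le y_0,\qquad\quad p(\theta)\le p(0)\,\ee^{1-y/y_0}\quad\text{for all }y .
\end{equation}
Since $2\theta^2/\pi^2\le y\le\theta^2/2$, normalization shows that $p(0)\sqrt{y_0}$ lies between two positive constants. The same bounds then give $\av{\theta^6}\le Cy_0^3$ and $1-G_{ij}=\av y\ge cy_0$. This proves (\ref{six}).

(ii) {\it The angles are close to a linear function of the torques.} Fix a site $o$ and let $\phi_i\in(-\pi,\pi]$ represent $\theta_i-\theta_o$. By (\ref{six}), $\|\phi_i\|_6$ and $\|\phi_e\|_6$ are at most $C\sqrt x$. The torques $\partial V/\partial\theta_i$ add up to zero, so the equation $\Delta\xi=\nabla V$ defines $\xi$ up to a constant. Equivalently, $\sum_ew_ev_e\xi_e=\sum_ew_ev_e\sin\phi_e$ for every $v$. Choosing $v=\eta\equiv\phi-\xi$ gives $\sum_ew_e\eta_e^2=\sum_ew_e\eta_e(\phi_e-\sin\phi_e)$. By the Cauchy--Schwarz inequality,
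\begin{equation}
\label{eta}
\sum_ew_e\av{\eta_e^2}\le\sum_ew_e\av{(\phi_e-\sin\phi_e)^2}\le CWx^3 .
\end{equation}

The moments of $\xi_e$ follow by integration by parts, in the spirit of Ref.~\cite{BFLLS80}. For $e=(i,j)$, let $f$ solve $\beta\Delta f=\delta_i-\delta_j$, so that $\sum_{e'}w_{e'}f_{e'}^2=\rho_e$. With $\partial=\sum_kf_k\,\partial/\partial\theta_k$ one has $\xi_e=\partial(\beta V)$ and
\begin{equation}
\partial\xi_e=\rho_e-\zeta,\qquad\zeta=\sum_{e'}w_{e'}f_{e'}^2(1-\cos\phi_{e'})\ge0,\qquad\|\zeta\|_2\le C\rho_ex .
\end{equation}
Therefore $\av{\xi_e^{2k}}=(2k-1)\av{\xi_e^{2k-2}(\rho_e-\zeta)}$ for $k\ge1$. Dropping $\zeta$ gives the first bound below. Keeping it for $k=1,2$, and using $\av{\xi_e^2\zeta}\le\|\xi_e\|_4^2\|\zeta\|_2$, gives the second:
\begin{equation}
\label{xi}
\av{\xi_e^{2k}}\le(2k-1)!!\,\rho_e^k,\qquad\quad\av{\xi_e^4}=3\rho_e^2+O(\rho_e^2x).
\end{equation}

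(iii) {\it The system is ordered.} One has $1-G_e\le\av{\phi_e^2}/2\le\rho+\av{\eta_e^2}$. The definition of $\lambda$ gives
\begin{equation}
\frac1{N^2}\sum_{i,j}(\eta_i-\eta_j)^2\le\frac{2}{N\beta\lambda}\sum_ew_e\eta_e^2 .
\end{equation}
By (\ref{eta}), the mean $\bar x=N^{-2}\sum_{i,j}(1-G_{ij})$ is then at most $\rho+C(D/\lambda)x^3$. Since $1-G_{ij}=\av{|\vec m_i-\vec m_j|^2}/2$, one also has $1-G_{ij}\le2(1-G_{ik})+2(1-G_{jk})$. Averaging over $k$ and using transitivity gives $x\le4\bar x$. Hence, at every temperature,
\begin{equation}
\label{boot}
x\le4\rho+C_1\frac D\lambda\,x^3 .
\end{equation}
Set $c_0=1/(250C_1)$, and let $\rho^2D/\lambda\le c_0$ at the temperature $T$ of interest. At a temperature $T'\le T$, inequality (\ref{boot}) holds with this same $\rho$, because $\rho$ increases with temperature and $D/\lambda$ does not change. It excludes the value $x=5\rho$, for which the right side is at most $9\rho/2$. At fixed $N$, $x$ is continuous in $T'$ and tends to zero as $T'\to0$. It follows that $x<5\rho$ at temperature $T$.

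(iv) {\it A virial identity gives the energy.} The periodic function $\psi(\phi)=(8\sin\phi-\sin2\phi)/6$ satisfies $\psi(\phi)=\phi+O(|\phi|^5)$ and $\psi'(\phi)=1+O(\phi^4)$. For $i\ne o$, integration by parts gives $\av{\psi(\phi_i)\,\partial(\beta V)/\partial\theta_i}=\av{\psi'(\phi_i)}$. Summing over $i$ and using the moment bounds with $x\le5\rho$,
\begin{equation}
\sum_ew_e\av{\phi_e\sin\phi_e}=N-1+O(N\rho^2+W\rho^3).
\end{equation}
Foster's identity $\sum_ew_e\rho_e=N-1$ \cite{Fo49} implies $N\le2W\rho$, so the error is $O(W\rho^3)$. As $1-\cos\phi=\frac12\phi\sin\phi+\frac1{24}\phi^4+O(\phi^6)$,
\begin{equation}
\beta\av V=\frac{N-1}2+\frac1{24}\sum_ew_e\av{\phi_e^4}+O(W\rho^3).
\end{equation}
Finally, $|\phi_e^4-\xi_e^4|\le4|\eta_e|(|\phi_e|^3+|\xi_e|^3)$. By the Cauchy--Schwarz inequality, (\ref{eta}) and (\ref{xi}), replacing $\phi_e$ by $\xi_e$ in the sum costs $O(W\rho^3)$. Replacing $\av{\xi_e^4}$ by $3\rho_e^2$ costs the same. This proves (\ref{gen}).

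It remains to evaluate the resistances for the couplings (\ref{power}) with $\alpha\le d$. From here on constants may depend on $\alpha$ and $d$. Write $J(r)$ and $R(r)$ for the coupling and the resistance between sites separated by the vector $r$. The eigenvalues of $\Delta$ are $\lambda_q=D-\hat J_q$, where $\hat J_q=\sum_rJ(r)\cos(q\cdot r)$. Comparison with uniform couplings gives
\begin{equation}
\label{gap}
\lambda\ge N\min_{r\ne0}J(r)\ge c\,\kappa N^{1-\alpha/d}.
\end{equation}
The sum $Q=\sum_rJ(r)^2=N^{-1}\sum_q\hat J_q^2$ obeys $Q\le C\kappa\lambda$. For $\alpha<d$ this is because $Q\le\kappa D\le C\kappa\lambda$, and for $\alpha=d$ because $Q\le C\kappa^2$. Insert the identity $1/\lambda_q=1/D+\hat J_q/D^2+\hat J_q^2/(D^2\lambda_q)$ into $R(r)=\frac2N\sum_{q\ne0}[1-\cos(q\cdot r)]/\lambda_q$. For $r\ne0$ the result is
\begin{equation}
0\le R(r)-\frac2D+\frac{2J(r)}{D^2}\le\frac{4Q}{D^2\lambda},\qquad\text{so}\qquad R(r)=\frac2D\left[1+O\!\left(\frac\kappa D\right)\right].
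\end{equation}
Since $D\ge\kappa$, it follows that $\rho\le CT/D$ and $\sum_eJ_eR_e^2=(2N/D)[1+O(\kappa/D)]$. By (\ref{gap}), the condition $\rho^2D/\lambda\le c_0$ holds under the hypothesis of (B). Substituting in (\ref{gen}) and adding the kinetic energy proves (\ref{B}).

At fixed $T$ and $\kappa$, the leading correction to $U/N=T$ is of order $N^{\alpha/d-1}$ for $0<\alpha<d$, and only of order $1/\ln N$ for $\alpha=d$. For $\alpha<d/2$ the remainder in (\ref{B}) tends to zero, so the total energy is determined up to $o(1)$. For instance, $U=NT-T/2+T^2/4\kappa+O(1/N)$ at $\alpha=0$. This corrects the term of order one in Ref.~\cite{To04} and confirms the limit found there. Step (iii) also gives $\av{M^2}/N^2=1-O(T/D)$.

The threshold $\alpha=d$ in (B) is exact. For $\alpha>d$ the couplings are summable, so the free energy per site has a limit \cite{Ru69}. By convexity, $U/N$ converges at all but at most countably many temperatures. However, $G_{ij}\ge0$ gives $U/N\le(T+D)/2$ with $D$ bounded, and the limit is smaller than $T$ at high temperature.

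The anomalous growth of the free energy $F=-T\ln{\cal Z}$, noted in Ref.~\cite{To04} for $\alpha=0$, can now be obtained for all $\alpha\le d$. Fix $T$ and $\kappa$ and let $N$ be large. By (\ref{B}), the temperature derivative of $\ln{\cal Z}_V-\frac{N-1}2\ln T$ is $O(N/D)$, uniformly down to zero temperature. At fixed $N$, Laplace's method gives ${\cal Z}_V\sim2\pi\sqrt N\prod_{q\ne0}(2\pi T/\lambda_q)^{1/2}$ as $T\to0$. The bounds $t-1-(t-1)^2/t\le\ln t\le t-1$, applied to $t=\lambda_q/D$, give
\begin{equation}
\Big|\sum_{q\ne0}\ln\frac{\lambda_q}D\Big|\le1+\frac{NQ}{D\lambda}=O(N/D),
\end{equation}
where I used $\sum_{q\ne0}(\lambda_q/D-1)=1$. Integration in the temperature then yields
\begin{equation}
F=\frac{NT}2\ln D-NT\ln(2\pi T)+O\!\left(\frac ND+\ln N\right).
\end{equation}
The non-extensive term is $\frac12(1-\alpha/d)\,TN\ln N$ for $\alpha<d$ and $\frac12TN\ln\ln N$ for $\alpha=d$. It is linear in $T$, and for that reason it does not appear in the internal energy.

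In summary, no choice of ferromagnetic couplings makes the internal energy of the X-Y model grow faster than $N$ at fixed temperature. The potential energy is at most twice its spin wave value $(N-1)T/2$, and the mean field model at its transition shows that this factor cannot be lowered. For power law couplings, $U/N$ tends to $T$ at all temperatures if and only if $\alpha\le d$, and the first correction to $U-(N-\frac12)T$ is then $NT^2/4D$.

\end{document}
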